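\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ud}{\underline{d}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\LG}{\mathit{LG}}
\newcommand{\Gr}{\mathit{Gr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\demph}[1]{{\sl #1}}

\title[Galois groups of staircase Schubert problems]
{Galois Groups of Staircase Schubert Problems on Lagrangian Grassmannians}
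\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A staircase Schubert problem asks for the Lagrangian subspaces of $\CC^{2n}$ that meet given general Lagrangian
subspaces in prescribed dimensions.
We determine the Galois group of every such problem.
It is the full symmetric group, apart from two explicit infinite families.
In one family it is a wreath product $S_{N/2}\wr S_2$, and in the other it is the hyperoctahedral group modulo its center.
For one problem in $\CC^{12}$, the group induced on a block of $16$ solutions is doubly transitive but does not contain the
alternating group.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Among the equations studied by Jordan~\cite{J1870} are those for the sixteen lines on a quartic del Pezzo surface and for
the sixteen nodes of a Kummer surface.
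Both have Galois groups much smaller than $S_{16}$.
Harris~\cite{Ha79} showed that many other enumerative problems have the full symmetric group, by proving that their
monodromy is doubly transitive and contains a transposition.

Vakil~\cite{Va06} asked for the Galois group of a Schubert problem.
He gave a criterion for it to contain the alternating group, and he described examples, beginning with one of Derksen, in
which it is small.
Schubert problems of lines have groups containing the alternating group~\cite{BdCS}, special Schubert problems have
doubly transitive groups~\cite{SW}, and the small groups for $4$-planes in $\CC^9$ are classified~\cite{MSW}.
These results all concern ordinary Grassmannians.
The survey~\cite{SY} discusses the problem of deciding which groups occur in Schubert calculus.

We take up this problem for the Lagrangian Grassmannian.
We solve it, in every dimension and for any number of conditions, when each condition has the form $\dim H\cap L\geq d$
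with $L$ Lagrangian (Theorem~\ref{Th:main}).
These conditions are indexed by staircase partitions.
We do not obtain a classification for arbitrary Schubert conditions.

Staircase problems include the problems of finding the linear spaces on which several general quadrics have prescribed ranks.
The closest earlier work treats rank zero, that is, linear spaces lying on an intersection of quadrics.
Hashimoto and Kadets~\cite{HK} showed that the group is then a Weyl group of type $D$ for two quadrics, and that it contains
the alternating group for three or more.
Yahl~\cite{Yahl} proved by computation that it is symmetric in the smallest of the latter cases.
Corollary~\ref{C:quadrics} gives the exact group for all ranks.

Section~\ref{S:quadrics} contains the inequalities on which the classification rests, and applies them to quadrics through
linear spaces.
In Section~\ref{S:staircase} we stratify pairs of solutions, as Sottile and White~\cite{SW} did for Grassmannians.
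One dimension formula controls both the orbits on pairs and the ramification.
In Section~\ref{S:Galois} we determine the Galois groups and give examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Triangular numbers and quadrics}\label{S:quadrics}

We introduce the numerical data that describe how two solutions meet, and show that few such data can occur in
codimension zero or one.
All vector spaces and varieties are complex.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Inequalities for triangular numbers}
Set $T(x):=x(x{+}1)/2$, so that
\begin{equation}\label{Eq:T}
  T(x{+}y)\ =\ T(x)+xy+T(y)\qquad\mbox{and}\qquad T(2x)\ =\ 4T(x)-x\,.
\end{equation}
A list $\ua=(a_1,\dotsc,a_m)$ of integers in $[0,k]$ is \demph{$k$-separated} if $a_i+a_l\leq k$ whenever $i\neq l$.
Write $|\ua|$ for the sum of its entries and $\ell(\ua)$ for the number of nonzero entries, and set
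\[
   s\ :=\ T(k)-\sum_i T(a_i)\,.
\]

\begin{lemma}\label{L:sum}
 Let $\ua$ be $k$-separated with $\ell(\ua)\geq 2$.
 \begin{enumerate}
  \item If $s\leq 0$, then $|\ua|\geq 2k-1$.
  \item If $s<0$, then $|\ua|\geq 2k$ and $\ell(\ua)\geq 4$.
  \item If $s=0$ and $\ell(\ua)\leq 4$, then up to order and zero entries, either $k=2b+1$ and $\ua=(b{+}1,b,b,b)$, or
        $k=2b$ and $\ua=(b,b,b,b{-}1)$, for some $b\geq 1$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Sort $\ua$ in decreasing order and set $b:=a_2\geq 1$.
 We first show that $|\ua|=2k-1$ implies $s\geq 0$.
 Since $b\leq a_1\leq k-b$,
 \begin{align*}
   2\sum_i T(a_i)\ &\leq\ a_1(a_1-b)+(b+1)(2k-1)\\
     &\leq\ (k-b)(k-2b)+(b+1)(2k-1)\\
     &=\ 2T(k)-(b-1)(k-2b-1)\,.
 \end{align*}
 This suffices when $k>2b$.
 When $k=2b$, the entries are at most $b$ and have sum $4b-1$.
 Convexity of $T$ then gives $\sum_i T(a_i)\leq 3T(b)+T(b{-}1)=T(k)$.

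 Appending an entry $1$ keeps $\ua$ $k$-separated and lowers $s$ by one.
 Thus $s\geq 2k-1-|\ua|$ whenever $|\ua|\leq 2k-1$.
 Averaging $a_i+a_l\leq k$ over pairs of nonzero entries gives $|\ua|\leq k\ell(\ua)/2$.
 Statements (1) and (2) follow.

 For (3), regard $\ua$ as having four entries.
 If $|\ua|=2k$, then they all equal $k/2$, and $s<0$ by~\eqref{Eq:T}.
 Hence $|\ua|=2k-1$, so that $a_1+a_2=k$ and $a_3+a_4=k-1$.
 Then $(k{-}1)/2\leq a_3\leq a_2\leq k/2$, which determines $\ua$.
\end{proof}

\begin{definition}\label{D:pattern}
 A list $\ud\colon d_1\geq\dotsb\geq d_m\geq 1$ with $m\geq 2$ is \demph{admissible} for $n$ if $d_1+d_2\leq n$ and
 $\sum_i T(d_i)=T(n)$.
 A \demph{pattern} for $\ud$ is a pair $(k,\ua)$, where $0\leq k<n$ and $\ua=(a_1,\dotsc,a_m)$ is $k$-separated, such that
 the numbers
 \[
    j\ :=\ n-k\,,\qquad e_i\ :=\ d_i-a_i\,,\qquad c_i\ :=\ j-2e_i
 \]
 are all nonnegative.
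 To a pattern we attach the number $s$ above and the nonnegative number $t:=\sum_i a_ic_i$.\hfill$\diamond$
\end{definition}

\begin{lemma}\label{L:patterns}
 Let $\ud$ be admissible.
 \begin{enumerate}
  \item A pattern with $t=0$ has $s\geq 0$.
  \item If $m\geq 5$, then a pattern with $\ell(\ua)\geq 4$, $s\geq -1$, and $s+t\leq 1$ has $s=1$ and $t=0$.
  \item If $m\geq 5$, then at most two patterns have $s=t=0$, and at most one does unless $d_1=d_2=d_3=n/2$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Expanding both sides of $T(k{+}j)=\sum_i T(a_i{+}e_i)$ by~\eqref{Eq:T} gives
 \begin{equation}\label{Eq:s}
    s\ =\ \sum_i a_ie_i\ +\ \sum_i T(e_i)\ -\ kj\ -\ T(j)\,.
 \end{equation}
 Suppose that $\ell(\ua)\geq 4$ and $t\leq 2$.
 Every $c_i$ has the parity of $j$, so $j=2e$ with $e\geq 1$, and $t\in\{0,2\}$.
 Each index with $a_i>0$ has $e_i=e$, except that when $t=2$ one of them has $a_i=1$ and $e_i=e-1$.
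 Thus~\eqref{Eq:s} becomes
 \begin{equation}\label{Eq:key}
    s\ =\ e\bigl(|\ua|-2k+1\bigr)\ -\ \tfrac{t}{2}(e+1)\ +\ u\,,
 \end{equation}
 where $u:=(\ell(\ua)-4)T(e)+\sum_{a_i=0}T(d_i)$.
 Note that $u\geq 0$, and that $u\geq 1$ if $m\geq 5$.

 For (1), suppose that $t=0$ and $s<0$.
 Then $\ell(\ua)\geq 2$, so Lemma~\ref{L:sum} gives $\ell(\ua)\geq4$ and $|\ua|\geq 2k$.
 But then~\eqref{Eq:key} gives $s>0$.

 In (2) we have $t\leq 2$, so~\eqref{Eq:key} applies.
 Suppose that $s\leq 0$.
 If $t=0$, then $|\ua|\geq 2k-1$ gives $s\geq u\geq 1$.
 If $t=2$, then $s=-1$, and $|\ua|\geq 2k$ gives $s\geq u-1\geq 0$.
 Both are contradictions.
 Hence $s\geq 1$, and so $s=1$ and $t=0$.

 For (3), let $s=t=0$, so that $\ell(\ua)\leq 3$ by (2).
 If $\ell(\ua)=0$, then $k=0$, and $c_1\geq 0$ forces $d_1\leq n/2$.
 If $\ell(\ua)=1$, then some $i$ has $a_i=k$ and $c_i=0$, so that $d_i=(n+k)/2>n/2$.
 Thus $i=1$ and $k=2d_1-n$.
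 These two cases exclude each other.
 If $\ell(\ua)\geq 2$, then by Lemma~\ref{L:sum}(3), $k=2$ and $\ua$ has exactly three nonzero entries, all equal to $1$.
 Those indices have $c_i=0$, and thus $d_i=n/2$.
 As $d_1+d_2\leq n$ and $4T(n/2)>T(n)$, they are $1,2,3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Quadrics containing linear spaces}
Let $\calA=(A_1,\dotsc,A_m)$ be subspaces of a vector space $H$.
Call them \demph{disjoint} if $A_i\cap A_l=0$ for $i\neq l$.
A \demph{relation} on $\calA$ is an element $(X_1,\dotsc,X_m)$ of the kernel of the summation map
\begin{equation}\label{Eq:summation}
   \Sym^2A_1\oplus\dotsb\oplus\Sym^2A_m\ \longrightarrow\ \Sym^2H\,.
\end{equation}
The cokernel is dual to the space of quadratic forms on $H$ that vanish on every $A_i$.
We view $X\in\Sym^2H$ as a symmetric map $H^*\to H$.
It lies in $\Sym^2A$ exactly when its image lies in $A$.

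\begin{lemma}\label{L:three}
 Three disjoint subspaces have no nonzero relation.
\end{lemma}

\begin{proof}
 As $A_1\cap A_2=0$, the image of $X_1+X_2$ is the direct sum of the images of $X_1$ and $X_2$.
 If $X_1+X_2=-X_3$, then both images lie in $A_3$, so both are zero.
\end{proof}

Let $\ud$ be admissible for $n=\dim H$, and set $G:=\prod_i\Gr(d_i,H)$.
For $\calA\in G$, the two sides of~\eqref{Eq:summation} have the same dimension.
Suppose that $\calA\in G$ is disjoint and that a quadratic form $f\neq 0$ with radical $K$ vanishes on every $A_i$.
The \demph{type} of $(f,\calA)$ is $(k,\ua)$, where $k=\dim K$ and $a_i=\dim A_i\cap K$.
This is a pattern, because the image of $A_i$ in the nondegenerate space $H/K$ is isotropic of dimension $e_i$.

\begin{lemma}\label{L:Qstrata}
 The pairs $(f,\calA)$ of type $(k,\ua)$ form a set of dimension at most $\dim G-s-t$.
\end{lemma}

\begin{proof}
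 The forms of corank $k$ depend on $T(n)-T(k)$ parameters.
 Given $f$, choose in turn $A_i\cap K$, the isotropic image of $A_i$ in $H/K$, and $A_i$.
 The number of parameters is
 \[
    a_i(k-a_i)\ +\ \bigl(e_i(j-e_i)-T(e_i)\bigr)\ +\ e_i(k-a_i)\,,
 \]
 which equals $d_i(n-d_i)-T(d_i)+T(a_i)-a_ic_i$.
 Now sum over $i$.
\end{proof}

The next statement is due to Carlini, Catalisano, and Geramita~\cite{CCG}.
We include a short proof, modeled on Schofield's dimension count for general homomorphisms~\cite{Sch}.

\begin{proposition}\label{P:maxrank}
 If $\ua$ is $k$-separated and $s\geq 0$, then general subspaces of $\CC^k$ of dimensions $a_1,\dotsc,a_m$ have no nonzero
 relation.
\end{proposition}

\begin{proof}
 We may assume that $\ell(\ua)\geq 2$.
 After appending $s$ lines, it suffices to treat a list $\ud$ that is admissible for some $n$.
 On a dense open subset of $G$, the subspaces are disjoint and their relations form a space of constant dimension $h$.
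 The forms vanishing on them also form a space of dimension $h$.

 Suppose that $h>0$.
 By Lemma~\ref{L:Qstrata}, some pair $(f,\calA)$ over this open set has a type with $s+t\leq -h$.
 The relations on the subspaces $A_i\cap K$ of $K$ form a space of dimension at least $-s$, and they are relations on
 $\calA$.
 Thus $s\geq -h$.
 It follows that $t=0$ and $s<0$, which contradicts Lemma~\ref{L:patterns}(1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Staircase Schubert problems}\label{S:staircase}

We attach a branched cover to each staircase problem.
We then use Lemma~\ref{L:patterns} to bound the number of orbits on pairs of solutions and to compute local monodromy.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Lagrangian Grassmannian}
Let $V$ be a symplectic vector space of dimension $2n$.
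Its Lagrangian subspaces form a simply connected projective manifold $\LG=\LG(n)$ of dimension $T(n)$, whose tangent space
at $H$ is $\Sym^2H^*$.
For $0\leq d\leq n$, the pairs $(H,L)$ with $\dim H\cap L=d$ form one $\Sp(V)$-orbit, of codimension $T(d)$ in $\LG^2$.
The Lie algebra of $\Sp(V)$ is $\Sym^2V^*$, and it maps to these tangent spaces by restriction.
Thus the tangent space to this orbit consists of the pairs of forms on $H$ and $L$ that agree on $H\cap L$.
The Schubert variety
\[
   \Omega_dL\ :=\ \{H\in\LG\mid\dim H\cap L\geq d\}
\]
is the one indexed by the staircase partition $(d,d{-}1,\dotsc,1)$.

A \demph{staircase problem} on $\LG(n)$ is a list $\ud\colon d_1\geq\dotsb\geq d_m\geq 1$ with $\sum_iT(d_i)=T(n)$.
Its \demph{instances} are the points $\calL=(L_1,\dotsc,L_m)$ of $B:=\LG^m$, and the \demph{solutions} of an instance are the
points of $\bigcap_i\Omega_{d_i}L_i$.
There is one solution if $m=1$, and a general instance has none if $d_1+d_2>n$.
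We therefore assume from now on that $\ud$ is admissible, so that $n\geq 2$.

Let $Z\subset\LG\times B$ consist of the pairs $(H,\calL)$ with $H$ a solution of $\calL$, and let $\pi\colon Z\to B$ be the
projection.
As a bundle over $\LG$ with fiber $\prod_i\Omega_{d_i}H$, the variety $Z$ is irreducible of dimension $\dim B$.
Let $Z^\circ$ be the open subset where each $A_i:=H\cap L_i$ has dimension exactly $d_i$.
It is smooth, and its complement has codimension at least two because $T(d_i{+}1)-T(d_i)\geq 2$.
By homogeneity, the fiber of $Z^\circ$ over $H$ maps smoothly onto $G$ via $\calL\mapsto\calA=(A_1,\dotsc,A_m)$.

The tangent space to $Z^\circ$ consists of the tuples $(f,g_1,\dotsc,g_m)$ of forms on $H,L_1,\dotsc,L_m$ with
$f|_{A_i}=g_i|_{A_i}$ for all $i$.
So $d\pi$ and the transpose of~\eqref{Eq:summation} have the same kernel and the same cokernel, which proves the following.

\begin{lemma}\label{L:differential}
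 At $(H,\calL)\in Z^\circ$, the kernel of $d\pi$ is the space of forms on $H$ vanishing on every $A_i$.
 The annihilator of its image in $T^*_{\calL}B=\bigoplus_i\Sym^2L_i$ is the space of relations on $\calA$.
 Up to a unit, the Jacobian of $\pi$ is the determinant $J$ of~\eqref{Eq:summation}.
\end{lemma}

By Proposition~\ref{P:maxrank}, $J$ is not identically zero.
Thus $\pi$ is dominant, of some degree $N\geq 1$.
The \demph{Galois group} $\Gal_{\ud}\subset S_N$ is the monodromy group of $\pi$ over a dense Zariski open set where it is a
covering~\cite{Ha79}.
It is transitive because $Z$ is irreducible.

For $i<l$, let $D_{il}\subset B$ be the divisor where $L_i\cap L_l\neq 0$, and let $B^\circ$ be the complement of all these
divisors.
Over $B^\circ$ the subspaces $A_i$ are disjoint.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Pairs of solutions}
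Let $P(k,\ua)$ be the set of triples $(H,H',\calL)$ with $\calL\in B^\circ$ such that $(H,\calL)$ and $(H',\calL)$ are distinct
points of $Z^\circ$, the subspace $K:=H\cap H'$ has dimension $k$, and $\dim K\cap L_i=a_i$ for all $i$.

\begin{lemma}\label{L:Pstrata}
 If $P(k,\ua)$ is nonempty, then $(k,\ua)$ is a pattern and $P(k,\ua)$ is irreducible of dimension $\dim B-s-t$.
 At its general point, the $K\cap L_i$ are general subspaces of $K$.
\end{lemma}

\begin{proof}
 The pairs $(H,H')$ form one orbit of the connected group $\Sp(V)$, of dimension $2T(n)-T(k)$.
 Fix such a pair.
 The symplectic form puts the $j$-dimensional spaces $H/K$ and $H'/K$ in duality.
 The images there of $A_i=H\cap L_i$ and $A'_i=H'\cap L_i$ have dimension $e_i$ and annihilate each other, so $c_i\geq 0$.
 The list $\ua$ is $k$-separated as $\calL\in B^\circ$.

 To obtain $L_i$, choose $K\cap L_i$, then the image of $A_i$, then the image of $A'_i$, then $A_i$ and $A'_i$, and finally a
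 Lagrangian subspace containing the isotropic subspace $A_i+A'_i$ of dimension $a_i+2e_i$.
 These choices form an irreducible tower of bundles over $\Gr(a_i,K)$, of dimension
 \[
   a_i(k-a_i)+e_i(j-e_i)+e_i(j-2e_i)+2e_i(k-a_i)+T(n-a_i-2e_i)\,.
 \]
 By~\eqref{Eq:T} this equals $T(n)-2T(d_i)+T(a_i)-a_ic_i$.
 The fiber of $P(k,\ua)$ over $(H,H')$ is the open subset of the product of these towers where $\calL\in B^\circ$ and no
 intersection is larger than prescribed.
 The lemma follows on summing over $i$.
\end{proof}

\begin{corollary}\label{C:orbits}
 Suppose that $m\geq 5$.
 Then $\Gal_{\ud}$ has at most two orbits on ordered pairs of distinct solutions, and at most one unless $d_1=d_2=d_3=n/2$.
\end{corollary}

\begin{proof}
 These orbits correspond to the irreducible components of $Z\times_BZ$, other than the diagonal, that dominate $B$.
 By Lemma~\ref{L:Pstrata}, each is the closure of some $P(k,\ua)$ with $s+t=0$.
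 Over a general instance there is no nonzero relation on $\calA$, and hence none on the $K\cap L_i$.
 Thus $s\geq 0$, so $s=t=0$, and Lemma~\ref{L:patterns}(3) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Branch divisors}
We show that every branch divisor other than the $D_{il}$ yields a transposition, and that the $D_{il}$ alone can only
produce an abelian group.

\begin{lemma}\label{L:transposition}
 Suppose that $m\geq 5$, and let $\Delta\subset B$ be an irreducible divisor that meets $B^\circ$.
 The local monodromy around $\Delta$ is trivial or is a transposition.
\end{lemma}

\begin{proof}
 Let $\calL\in\Delta$ be general.
 As $Z$ is irreducible and $Z\smallsetminus Z^\circ$ has codimension at least two, the fiber $\pi^{-1}(\calL)$ is finite and lies
 in $Z^\circ$.
 At each of its points, $\pi$ has the analytic form $(x,y)\mapsto(x^\nu,y)$, where the first coordinate on $B$ defines $\Delta$.
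 The local monodromy has one $\nu$-cycle for each point.
 If $\nu\geq 2$, then by Lemma~\ref{L:differential} the space of relations on $\calA$ is the conormal line to $\Delta$ at $\calL$.
 Let $X=(X_1,\dotsc,X_m)$ span this line.

 Suppose that two distinct solutions $H,H'$ are ramified.
 Then $X_i$ lies in both $\Sym^2(H\cap L_i)$ and $\Sym^2(H'\cap L_i)$, so $X$ is a relation on the subspaces $K\cap L_i$.
 Let $P(k,\ua)$ contain $(H,H',\calL)$.
 Lemma~\ref{L:three} gives $\ell(\ua)\geq 4$, and $s\geq -1$ because the relations form a line.
 Since $\calL$ is general in $\Delta$, the locus in $P(k,\ua)$ where the $K\cap L_i$ have a nonzero relation has dimension at least
 $\dim B-1$.
 In particular $s+t\leq 1$, so $s=1$ and $t=0$ by Lemma~\ref{L:patterns}(2).
 That locus is then dense in $P(k,\ua)$, which contradicts Lemma~\ref{L:Pstrata} and Proposition~\ref{P:maxrank}.
 Hence at most one solution is ramified.

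 Suppose that $H$ is ramified.
 It remains to show that $\nu=2$, or equivalently that $dJ\neq 0$ at $(H,\calL)$.
 Let $f$ span the kernel of $d\pi$, let $K$ now denote its radical, and let $(k,\ua)$ be the type of $(f,\calA)$.
 As before, $s\geq -1$.
 The components of the ramification divisor are $\Sp(V)$-stable, so $\calA$ is a general point of a component of the
 hypersurface $J=0$ in $G$.
 Together with the scalings of $f$, this gives a family of pairs of type $(k,\ua)$ of dimension $\dim G$.
 Thus $s+t\leq 0$ by Lemma~\ref{L:Qstrata}, and $\ell(\ua)\leq 3$ by Lemma~\ref{L:patterns}(2).

 By Lemma~\ref{L:three}, $X$ is not a relation on the $A_i\cap K$.
 So for some $i$ the image of $X_i$ does not lie in $K$.
 Viewing $f$ as a map $H\to H^*$, this says that $fX_i\neq 0$, and by transposing, that $X_if\neq 0$.
 Move $A_i$ to $(1+\varepsilon\gamma)A_i$, where $\gamma$ is an endomorphism of $H$, and fix the other subspaces.
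 The map~\eqref{Eq:summation} has corank one, with kernel spanned by $X$ and image annihilated by $f$.
 So the derivative of $J$ is a fixed nonzero multiple of
 \[
    \tr\bigl(f(\gamma X_i+X_i\gamma^{T})\bigr)\ =\ 2\tr(\gamma X_if)\,.
 \]
 This is nonzero for some $\gamma$, which completes the proof.
\end{proof}

We use a theorem of Nori~\cite[Prop.~3.27]{Nori} in the following form.
Let $C$ be a nodal curve on a smooth projective surface $S$, and suppose that each irreducible component of $C$ is smooth
with positive self-intersection.
Then the kernel of $\pi_1(S\smallsetminus C)\to\pi_1(S)$ is abelian.

\begin{lemma}\label{L:abelian}
 The fundamental group of $B^\circ$ is abelian.
\end{lemma}

\begin{proof}
 Each $D_{il}$ is irreducible, and it is smooth outside a subset of codimension $T(2)=3$ in $B$.
 Regard the pairs $il$ as edges of a graph.
 If some edges form a forest, then the corresponding divisors meet properly, and transversally along their open orbits.
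 This follows by induction, moving the subspace at a leaf by $\Sp(V)$.
 It covers all pairs of edges, and all triples except triangles.

 The intersection $D_{12}\cap D_{13}\cap D_{23}$ also has codimension at least three.
 Indeed, the locus $L_1=L_2$ has codimension $T(n)\geq 3$.
 Off that locus, $\Omega_1L_1$ and $\Omega_1L_2$ are distinct irreducible divisors, so they impose two conditions on $L_3$.
 Thus $\bigcup D_{il}$ has normal crossings, with at most two branches, outside a set of codimension three in $B$.

 Let $S\subset B$ be a general linear section of dimension two in the Segre--Pl\"ucker embedding.
 By Bertini's theorem, the curves $S\cap D_{il}$ are smooth and irreducible, and their union is nodal.
 They have positive self-intersection, as the class of $D_{il}$ is the sum of the hyperplane classes of the $i$th and $l$th
 factors.
 The surface $S$ is simply connected by the Lefschetz theorem, so $\pi_1(S\cap B^\circ)$ is abelian by Nori's theorem.
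 This group surjects onto $\pi_1(B^\circ)$, as holds for any general linear section of positive
 dimension~\cite[Thm.~1.1]{FL}.
\end{proof}

\begin{corollary}\label{C:dichotomy}
 If $m\geq 5$, then $\Gal_{\ud}$ is abelian or it contains a transposition.
\end{corollary}

\begin{proof}
 If there is no transposition, then the local monodromy is trivial around every divisor of $B^\circ$, by
 Lemma~\ref{L:transposition}.
 The monodromy representation then factors through $\pi_1(B^\circ)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Galois groups of staircase problems}\label{S:Galois}

The hyperoctahedral group $B_n:=\{\pm1\}^n\rtimes S_n$ acts on the vertices $\{\pm1\}^n$ of the cube.
Thus $B_n/{\pm1}$ acts on the set $\{\pm1\}^n/{\pm1}$ of its $2^{n-1}$ \demph{diagonals}.

\begin{theorem}\label{Th:main}
 Let $\ud=(d_1,\dotsc,d_m)$ be an admissible staircase problem on $\LG(n)$ with $N$ solutions.
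 \begin{enumerate}
  \item If $m\leq 4$, then either $n=2h+1$ and $\ud=(h{+}1,h,h,h)$, or $n=2h$ and $\ud=(h,h,h,h{-}1)$, where a final zero is
        omitted.
        In both cases $N=2^{n-1}$, and $\Gal_{\ud}$ is $B_n/{\pm1}$ acting on the diagonals of the cube.
  \item If $m\geq 5$ and $d_1=d_2=d_3=n/2$, then $\Gal_{\ud}=S_{N/2}\wr S_2$.
  \item In all other cases, $\Gal_{\ud}=S_N$.
 \end{enumerate}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Linear spaces and quadrics}\label{SS:dictionary}
Both exceptional families have $d_1+d_2=n$, and such problems have a classical description.
In a general instance, set $U:=L_2$ and identify $L_1$ with $U^*$.
For $i\geq 3$, the subspace $L_i\subset U\oplus U^*$ is the graph of a general symmetric map $q_i\colon U\to U^*$.
A solution is spanned by its intersections with $L_1$ and $L_2$.
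It is therefore $H=\Pi\oplus\Pi^\circ$, where $\Pi\in\Gr(d_2,U)$ has annihilator $\Pi^\circ$.
Then $H\cap L_i$ is isomorphic to the radical of $q_i|_\Pi$, so the solutions are the subspaces
\begin{equation}\label{Eq:corank}
   \{\Pi\in\Gr(d_2,U)\ \mid\ \operatorname{corank}q_i|_\Pi\geq d_i\ \mbox{ for }i=3,\dotsc,m\}\,.
\end{equation}
Fixing $L_1$ and $L_2$ does not change the monodromy group, because $\Sp(V)$ is transitive on transverse pairs, is simply
connected, and has the connected stabilizer $\GL(U)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem~\ref{Th:main}}
We treat the three cases in turn.
The solutions in the first case are known from the theory of pencils of quadrics~\cite{Reid,Wang}, and for odd $n$ their
monodromy is computed in~\cite{HK}.
We give a direct argument for both parities.\medskip

\noindent{\bf Case 1.}
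Lemma~\ref{L:sum}(3) gives the two lists.
Write $q:=q_3$ and $q':=q_4$ (when $n=2$, let $q'$ be an auxiliary general form).
By~\eqref{Eq:corank}, we seek the $h$-dimensional subspaces $\Pi$ with $q|_\Pi=0$ such that $q'|_\Pi$ is zero if $n$ is odd, and
has rank at most one if $n$ is even.

Set $\tau:=q^{-1}q'$, and consider the lines $\CC x\subset U$ with
\begin{equation}\label{Eq:Krylov}
    q(x,\tau^r x)\ =\ 0\qquad\mbox{for }r=0,\dotsc,n-2\,.
\end{equation}
Choose coordinates with $q=\sum_i x_i^2$ and $q'=\sum_i\lambda_ix_i^2$, where the $\lambda_i$ are distinct.
Then~\eqref{Eq:Krylov} is a Vandermonde system, which says that $x_i^2$ is proportional to
$\prod_{l\neq i}(\lambda_i-\lambda_l)^{-1}$.
So there are $2^{n-1}$ such lines, and the group $E:=\{\pm1\}^n/{\pm1}$ of sign changes permutes them simply transitively.
No coordinate of $x$ vanishes, so $x,\tau x,\dotsc,\tau^{n-1}x$ is a basis of $U$.

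Let $\Pi_x$ be the span of $x,\tau x,\dotsc,\tau^{h-1}x$.
We have
\[
   q(\tau^ax,\tau^bx)\ =\ q(x,\tau^{a+b}x)\qquad\mbox{and}\qquad q'(\tau^ax,\tau^bx)\ =\ q(x,\tau^{a+b+1}x)\,.
\]
For $0\leq a,b<h$ these all vanish, except for the second when $n$ is even and $a=b=h-1$.
Hence $\Pi_x$ is a solution.
It determines $\CC x$, as the set of $y$ with $y,\tau y,\dotsc,\tau^{h-1}y\in\Pi_x$.
This construction is canonical, so monodromy preserves the set of solutions $\Pi_x$.
By transitivity there are no other solutions.

Continuation along a loop permutes the eigenlines of $\tau$, and it conjugates the action of $E$ by the corresponding element
of $S_n$.
Thus $\Gal_{\ud}\subset E\rtimes S_n=B_n/{\pm1}$.
Loops that permute the $\lambda_i$ realize every element of $S_n$.
A path in $\GL(U)$ from the identity to a sign change moves $(q,q')$ in a loop, whose monodromy is that sign change.
Hence $\Gal_{\ud}=B_n/{\pm1}$.\medskip

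\noindent{\bf Case 2.}
By~\eqref{Eq:corank}, every solution is a maximal isotropic subspace for $q_3$.
As $n$ is even, these subspaces form two connected families, and monodromy preserves the resulting partition of the solutions.
With $q_3$ fixed, the number of solutions in a given family is constant for general $q_4,\dotsc,q_m$.
An isometry of $q_3$ of determinant $-1$ exchanges the families, so each contains $N/2$ solutions.
Thus $\Gal_{\ud}\subset S_{N/2}\wr S_2$, and by transitivity we may assume that $N\geq 4$.

By Corollary~\ref{C:orbits}, the ordered pairs of distinct solutions in the same family form a single orbit.
A transitive abelian group has $N-1\geq 3$ orbits on pairs of distinct points, so $\Gal_{\ud}$ is not abelian.
By Corollary~\ref{C:dichotomy} it contains a transposition.
As $N\geq 4$, this exchanges two solutions in the same family.
Its conjugates are all such transpositions, and they generate $S_{N/2}\times S_{N/2}$.
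Transitivity now gives the full wreath product.\medskip

\noindent{\bf Case 3.}
We may assume that $N\geq 3$.
By Corollary~\ref{C:orbits}, the group $\Gal_{\ud}$ is doubly transitive, and so it is not abelian.
By Corollary~\ref{C:dichotomy} it contains a transposition, and therefore all transpositions.\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Consequences and examples}
Since $T(n)-T(n{-}p)-T(p)=p(n{-}p)$, Section~\ref{SS:dictionary} translates Theorem~\ref{Th:main} as follows.

\begin{corollary}\label{C:quadrics}
 Let $n/2\geq p\geq b_1\geq\dotsb\geq b_r\geq 1$ be integers with $\sum_iT(b_i)=p(n-p)$, and let $q_1,\dotsc,q_r$ be general
 quadratic forms on $\CC^n$.
 Consider the $N$ subspaces of dimension $p$ on which each $q_i$ has corank at least $b_i$.
 Their Galois group is $B_n/{\pm1}$ if $r\leq 2$, it is $S_{N/2}\wr S_2$ if $r\geq 3$ and $b_1=n/2$, and it is $S_N$ otherwise.
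\end{corollary}

\begin{example}
 The problem $(3,3,3,1,1,1)$ on $\LG(6)$ asks for the planes in a smooth quadric in $\PP^5$ that are tangent to three other
 quadrics.
 The planes form two copies of $\PP^3$, and tangency is a quartic condition on each.
 There are $2\cdot 4^3=128$ solutions, and the Galois group is $S_{64}\wr S_2$.\hfill$\diamond$
\end{example}

\begin{example}\label{Ex:Kummer}
 Both of the equations of Jordan mentioned in the Introduction occur in Theorem~\ref{Th:main}(1).
 The problem $(3,2,2,2)$ on $\LG(5)$ gives the sixteen lines on a quartic del Pezzo surface.

 In the problem $(3,3,3,2)$ on $\LG(6)$, regard $q$ as the Klein quadric and $q'$ as a quadratic line complex.
 The $32$ solutions are the sixteen nodes and the sixteen tropes of its Kummer surface~\cite[Ch.~6]{GH}.
 The Galois group has order $23040$, and it exchanges these two blocks.
 The stabilizer of a block acts on it as $E_0\rtimes S_6$, where $E_0\simeq(\mathbb{Z}/2)^4$ consists of the even sign changes
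 modulo $\pm1$.
 The fifteen nontrivial elements of $E_0$ correspond to the two-element subsets of $\{1,\dotsc,6\}$, which $S_6$ permutes
 transitively.
 So this action on sixteen points is doubly transitive, although the group has order only $11520$.\hfill$\diamond$
\end{example}

\begin{remark}
 For arbitrary Schubert conditions on $\LG(n)$, the subspaces $K\cap L_i$ are replaced by flags in $K$, and we have no
 analog of Lemma~\ref{L:patterns}.
 Example~\ref{Ex:Kummer} shows that a complete classification must allow doubly transitive actions on blocks that are
 neither symmetric nor alternating.\hfill$\diamond$
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
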